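\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EQ}{\mathrm{E}_{\mathrm{Q}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{\bf\Large A necessary and sufficient condition for polarity of points
for stochastic heat equations with isotropic noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the continuous solution of a system of $d$ linear
stochastic heat equations on $\R^k$ hits points. The noise is white in time.
Its spatial covariance is any non-constant isotropic covariance (nonnegative
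if $k=1$), and no scaling or regular variation is assumed. If $v(t)$ is the
variance of one coordinate at time $t$, then points are non-polar if and only
if
\[
\int_0^1 \frac{\exp\big(\int_t^1\lambda^2\,dv\big)}
{\big(\sqrt{v(t)}+\int_0^t\lambda\,dv\big)^{d}}\;t^{k/2}\,dt<\infty
\]
for some nonincreasing, $dv$-integrable $\lambda\ge0$. The choice $\lambda=0$
gives the classical integral test. That test is exact when $v$ is regularly
varying, but not in general: the solution can hit points in every dimension
$d$ while having no local time for $d\ge k+3$.
\end{abstract}

\section{Introduction and main results}

This paper concerns the linear system
\begin{equation}\label{eq:she}
\frac{\partial}{\partial t}u_i(t,x)=\frac12\Delta u_i(t,x)+\dot F^i(t,x),
\qquad 1\le i\le d,\quad t>0,\quad x\in\R^k,
\end{equation}
started from $u(0,\cdot)=0$. The Gaussian noises $\dot F^i$ are independent,
white in time and homogeneous in space, with a common spectral measure
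$\mu\neq0$. Precise definitions are given at the end of this section. Under
Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ (see \cite{Dal99}),
$u=(u_1,\dots,u_d)$ is a centered Gaussian field, and $u_i(t,x)$ has variance
\[
v(t)=\int_0^t dr\int_{\R^k}e^{-r|\xi|^2}\mu(d\xi).
\]
A point $z\in\R^d$ is \emph{polar} if, almost surely, $u(t,x)\ne z$ for all
$t>0$ and $x\in\R^k$. We ask for which $\mu$ and $d$ points are polar.

The answer is known for scale-invariant noises. For space-time white noise and
$k=1$, Mueller and Tribe \cite{MT02} showed that points are polar if and only
if $d\ge6$. For the Riesz covariance $|x|^{-\beta}$, the bounds of Dalang,
Khoshnevisan and Nualart \cite{DKN13} identify $(4+2k)/(2-\beta)$ as the
critical dimension, and Dalang, Mueller and Xiao \cite{DMX17} proved polarity
in that dimension. In these cases, points are non-polar exactly when
\begin{equation}\label{eq:classical}
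\int_0^1\frac{t^{k/2}}{v(t)^{d/2}}\,dt<\infty .
\end{equation}
This is the usual condition for a square-integrable local time (see
\cite{GH80}). The same link between hitting points and having a local time
holds for L\'evy processes, by work of Kesten \cite{Kes69} and Hawkes
\cite{Haw86}.

Less is known when the variance is not a power. Nualart and Viens \cite{NV13},
Hinojosa-Calleja and Sanz-Sol\'e \cite{HS20} and Hakiki and Viens \cite{HV23}
treat Gaussian processes and fields with more general variance functions. They
bound hitting probabilities from below by a capacity and from above by a
Hausdorff measure, which leaves a gap. Hakiki, Lee and Xiao \cite{HLX26} study
strongly locally nondeterministic fields with stationary increments. They
prove that the analogue of \eqref{eq:classical} is necessary and sufficient
when the increments have size $r^H(\log(1/r))^\gamma$, and they conjecture the
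same for all regularly varying variance functions in their class.

We give an exact criterion for \eqref{eq:she} with no regularity assumption on
$v$. The criterion is not \eqref{eq:classical}. We use two hypotheses.
\begin{enumerate}
\item[\textbf{P1}] $\displaystyle\int_0^{1/2}
\frac{\sqrt{v(t)}}{t\sqrt{\log(1/t)}}\,dt<\infty$.
\item[\textbf{P2}] The measure $\mu$ is not concentrated at the origin. If
$k\ge2$, it is rotation invariant. If $k=1$, its Fourier transform is a
nonnegative measure.
\end{enumerate}
Hypothesis \textbf{P1} is the Dudley--Fernique condition for $u$ to have a
continuous version. We always work with that version.

A \emph{profile} is a nonincreasing function $\lambda:(0,\infty)\to[0,\infty)$
with bounded support and $\int_0^\infty\lambda\,dv<\infty$. For a profile
$\lambda$, put
\[
H(t)=\int_0^t\lambda\,dv,\qquad I(t)=\int_t^\infty\lambda^2\,dv,\qquad
\Lambda(t)=\sqrt{v(t)}+H(t),
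\]
and
\begin{equation}\label{eq:test}
\cT(\lambda)=\int_0^1 \frac{e^{I(t)}}{\Lambda(t)^d}\,t^{k/2}\,dt .
\end{equation}
Thus \eqref{eq:classical} says that $\cT(0)<\infty$. Below, a rectangle is a
compact rectangle in $(0,\infty)\times\R^k$ with non-empty interior.

\begin{theorem}\label{th:suff}
Assume \textbf{P1} and \textbf{P2}. If $\cT(\lambda)<\infty$ for some profile
$\lambda$, then $\PP\{z\in u(R)\}>0$ for every $z\in\R^d$ and every rectangle
$R$.
\end{theorem}

The converse needs no isotropy.

\begin{theorem}\label{th:nec}
Assume \textbf{P1}. If some point of $\R^d$ is not polar, then
$\cT(\lambda)<\infty$ for some profile $\lambda$.
\end{theorem}

Hence, under \textbf{P1} and \textbf{P2}, either all points are polar or none
is, and \emph{points are polar if and only if $\cT(\lambda)=\infty$ for every
profile $\lambda$}. For regular noises, this reduces to the classical test.

\begin{theorem}\label{th:reg}
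Assume \textbf{P1} and \textbf{P2}. Suppose that $v$ is regularly varying at
$0$, or that $v(t/L)\le v(t)/4$ for some $L>1$ and all small $t$. Then points
are non-polar if and only if \eqref{eq:classical} holds.
\end{theorem}

This is the counterpart for \eqref{eq:she} of the statement conjectured in
\cite{HLX26}. The next theorem shows that it fails for general noises. It also
shows that the test is not repaired by replacing $\sqrt{v(t)}$ with the
expected oscillation
\[
\omega(t)=\E\sup\big\{|u_1(1+r,x)-u_1(1,0)|:\ 0\le r\le t,\ |x|^2\le t\big\}.
\]

\begin{theorem}\label{th:ex}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] There is a measure $\mu$ satisfying \textbf{P1} and \textbf{P2} for
which points are non-polar for every $d\ge1$, whereas for every $d\ge k+3$,
\eqref{eq:classical} fails and the occupation measure of $u$ on each rectangle
is almost surely singular.
\item[(b)] For each $d\ge k+3$, there is a measure $\mu$ satisfying
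\textbf{P1} and \textbf{P2} for which all points are polar, although
$\int_0^1t^{k/2}\omega(t)^{-d}dt<\infty$.
\end{enumerate}
\end{theorem}

The test \eqref{eq:test} has the following meaning. The solution may reach $z$
only at exceptional space-time points, where the noise had a drift of strength
$\lambda(r)$ at lag $r$ in the past. On a parabolic box of duration $t$, such
drifts enlarge the radius of the region that is reached from $\sqrt{v(t)}$ to
$\Lambda(t)$. The factor $e^{I(t)}$ accounts for the rarity of the exceptional
points.

Theorems \ref{th:reg} and \ref{th:ex} are deduced from the criterion in Section
\ref{sec:cons}. Theorem \ref{th:suff} is proved in Section \ref{sec:suff}, by a
second moment argument with Cameron--Martin shifts in random directions.
Theorem \ref{th:nec} is proved in Section \ref{sec:nec}. There we read off a
profile from the behavior of the solution at its first hit. We then construct
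a weighted occupation density with bounded mean, whose conditional mean at the
first hit dominates $\cT(\lambda)$. Conditioning at the first hit is a
classical device for Markov processes (see, for example, \cite{BPP95}). The
principle that second moments become sharp once the weights may depend on the
path comes from the work of Evans \cite{Eva92} and Lyons \cite{Lyo92} on
tree-indexed processes. We do not treat multiplicative noise, or target sets
other than points.

It remains to make \eqref{eq:she} precise. The measure $\mu$ is symmetric, and
\[
\E[F^i(\varphi)F^j(\psi)]=\delta_{ij}\int_0^\infty
\langle\varphi(t,\cdot),\psi(t,\cdot)\rangle_\mu\,dt,\qquad
\langle f,g\rangle_\mu=\int\hat f\,\overline{\hat g}\,d\mu ,
\]
where $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. Let
$S(t,x)=(2\pi t)^{-k/2}e^{-|x|^2/(2t)}$, and let $S_t$ be convolution with
$S(t,\cdot)$. The solution is the Wiener integral
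\[
u(t,x)=\int_0^t\int_{\R^k}S(t-r,x-w)\,F(dr,dw).
\]
We write $u(t)=u(t,\cdot)$ and set $u(t)=0$ for $t<0$. Throughout,
$\alpha=1+k/2$, and $c,C$ are positive constants that may change from line to
line.

\section{Elements of Gaussian analysis}\label{sec:prelim}

We use Dudley's continuity theorem and two further standard facts (see
\cite{LT91}). By Sudakov's inequality, $N$ centered jointly Gaussian variables
at mutual $L^2$-distance at least $\delta$ have expected maximum at least
$c\delta\sqrt{\log N}$. By Borell's inequality, if $\Theta$ is the supremum of
the absolute values of a countable centered Gaussian family and
$\E\Theta^2\le1$, then $\E e^{c\Theta^2}\le e$. Both constants are universal.

\paragraph{Increments.}
The function $v$ is strictly increasing and concave,
$v'(r)=\|S(r,\cdot)\|_\mu^2$, and
$v(t)\asymp\int\min(t,|\xi|^{-2})\,\mu(d\xi)$. For $p=(t,x)$ and $q=(s,y)$ with
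$\delta=t-s\ge0$ and $s\ge0$, let $\sigma^2(p,q)=\E(u_1(p)-u_1(q))^2$. Then
\begin{equation}\label{eq:sigma}
\sigma^2(p,q)=v(\delta)+\int\big|e^{-\delta|\xi|^2/2+i\xi\cdot(x-y)}-1\big|^2\,
\frac{1-e^{-s|\xi|^2}}{|\xi|^2}\,\mu(d\xi),
\end{equation}
and therefore
\begin{equation}\label{eq:upper}
v(\delta)\le\sigma^2(p,q)\le C\,v(\delta+|x-y|^2).
\end{equation}
Under \textbf{P2}, for each $T_0>0$ there is $c>0$ such that
\begin{equation}\label{eq:lower}
\sigma^2(p,q)\ge c\,v(\delta+|x-y|^2)\qquad\text{if } s\ge T_0
\text{ and } |x-y|\le c .
\end{equation}
This is our only use of \textbf{P2}. It is proved in the appendix.

\paragraph{Time windows.}
By \eqref{eq:upper} and \textbf{P1}, $u$ is continuous. By spatial stationarity
and the Borel--Cantelli lemma, it grows at most linearly in $x$, locally
uniformly in $t$. For an interval $W=(a,b]$ with $b\le s$, define
\[
G_W(s,\cdot)=S_{s-b}u(b)-S_{s-a}u(a),
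\]
and let $G_\emptyset=0$. This is a version of the part of $u(s,\cdot)$ produced
by the noise during $W$, and it is defined for all $W$ and $s$ at once. If
$b<s$, it is smooth in space, and its spatial derivatives are jointly
continuous and grow at most linearly. Disjoint deterministic windows give
independent fields.

\paragraph{Scales.}
Replacing $\mu$ by $c^2\mu$ and $\lambda$ by $\lambda/c$ multiplies $u$ by $c$
and $\cT(\lambda)$ by $c^{-d}$. So, given $t_0\ge1$, we may assume that
$v(t_0)=1$. We then define $t_j$ by $v(t_j)=4^{-j}$ for $j\ge0$. We have
\begin{equation}\label{eq:scales}
t_{j+1}\le t_j/4,\qquad \sum_j2^{-j}\sqrt{\log(t_0/t_j)}<\infty .
\end{equation}
The first property follows from concavity. The second holds because, by
Fubini's theorem, \textbf{P1} gives
$\int_0^{1/2}\sqrt{\log(1/t)}\,d\sqrt{v(t)}<\infty$.

\paragraph{Profiles.}
Let $\lambda$ be a profile. By the Cauchy--Schwarz inequality, for $s\le t$,
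\begin{equation}\label{eq:CS}
H(t)-H(s)\le\sqrt{v(t)(I(s)-I(t))},\qquad
\Lambda(t)\le\big(\sqrt{v(t)}+H(s)\big)\big(1+\sqrt{I(s)}\big).
\end{equation}
Put $T(t)=t^\alpha e^{I(t)}\Lambda(t)^{-d}$. Since $e^I\Lambda^{-d}$ is
nonincreasing,
\begin{equation}\label{eq:series}
\sum_jT(r_j)\le C\,\cT(\lambda)\qquad\text{whenever }
0<r_{j+1}\le r_j/2\le1/2 \text{ for all } j.
\end{equation}

\paragraph{Drifts in random directions.}
For $m\in\mathbb Z$, let $D_m=\{r>0:2^{-m}\le H(r)<2^{1-m}\}$. If
$\lambda\not\equiv0$ and $h>0$, let $m(h)$ be the least $m$ with
$2^{1-m}\le H(h)$. Then
\begin{equation}\label{eq:epoch}
D_{m(h)}\subset(0,h),\qquad
\int_{D_{m(h)}}\lambda\,dv=2^{-m(h)}\in[H(h)/4,\,H(h)/2].
\end{equation}
Let $\zeta=(\zeta_m)$ be i.i.d.\ vectors in $\R^d$, independent of the noise,
and let $\E_\zeta$ denote integration over $\zeta$. Given $n\ge1$, define
\[
a(r)=\lambda(r)\sum_{m\le n}\zeta_m1_{D_m}(r).
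\]
This function involves finitely many $\zeta_m$ and vanishes near $0$. For
$q=(s,y)$, let
\begin{equation}\label{eq:tilt}
\cE^\zeta(q)=\exp\Big(\int_0^s\!\!\int_{\R^k}S(s-r,y-w)\,a(s-r)\cdot F(dr,dw)
-\frac12\int_0^s|a|^2dv\Big).
\end{equation}
By the Cameron--Martin theorem, $\cE^\zeta(q)$ is, for fixed $\zeta$, the
density of a deterministic shift of the noise. This shift moves $u(q)$ by
$\int_0^sa\,dv$. If $\lambda\equiv0$, then $\cE^\zeta=1$, and the steps below
that involve $m(h)$ are to be omitted.

\section{Proof of Theorems \ref{th:reg} and \ref{th:ex} (assuming Theorems
\ref{th:suff} and \ref{th:nec})}\label{sec:cons}

\begin{proof}[Proof of Theorem \ref{th:reg}]
We must show that $\cT(\lambda)<\infty$ implies \eqref{eq:classical}. If $v$ is
slowly varying, then \eqref{eq:classical} holds for every $d$. In the remaining
cases, taking $t_0=1$, there is $\varrho>0$ with $t_{j+1}\ge\varrho t_j$ for
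all $j$.

Let $e_j=I(t_{j+1})-I(t_j)$. By \eqref{eq:CS},
$\Lambda(t_j)\le2^{-j}+\sum_{l\ge j}2^{-l}\sqrt{e_l}$. By \eqref{eq:series},
$T(t_j)$ is bounded, so $e_j\le C_*(j+1)$ for some $C_*$. Fix $A>C_*$ with
$\varrho^\alpha e^A\ge2$. Given $i$, there is a least $j\ge i$ such that
$e_l\le A(l-i+1)$ for all $l\ge j$. For this $j$, we have
$\Lambda(t_j)\le C2^{-i}$, and $I(t_j)\ge A(j-i)$ by minimality. Hence
$T(t_j)\ge c\,2^{j-i}t_i^\alpha2^{id}$. It follows that
\[
\cT(0)\le C\sum_it_i^\alpha2^{id}\le C\sum_i\sum_{j\ge i}2^{i-j}T(t_j)<\infty .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $\nu_n$ be the uniform probability measure on the sphere of radius
$s_n^{-1/2}$, and let $\mu=\sum_{n\ge1}A_n^2s_n^{-1}\nu_n$. In both parts, the
positive numbers $A_n$ and $s_n$ will satisfy $s_1\le1/2$ and
\[
A_{n+1}\le A_n/2,\qquad A_{n+1}^2/s_{n+1}\ge2A_n^2/s_n,\qquad
\sum_nA_n\sqrt{\log(1/s_n)}<\infty .
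\]
Then $v(t)=\sum_nA_n^2(1-e^{-t/s_n})$. Hypothesis \textbf{P2} is clear, and
\textbf{P1} follows from $\sqrt{v(t)}\le\sum_nA_n\sqrt{\min(1,t/s_n)}$. With
$r_n=s_nA_{n+1}^2/A_n^2\in[2s_{n+1},s_n/4]$, we have
\begin{equation}\label{eq:vex}
v(t)\asymp A_{n+1}^2(1+t/r_n)\quad\text{on }[s_{n+1},s_n],\qquad
v(s_n)-v(s_{n+1})\asymp A_n^2 .
\end{equation}

(a) Take $x_1$ large, $x_{n+1}=e^{nx_n}$, $s_n=e^{-x_n}$ and
$A_n^2=4^{-n}/x_n$. Let $\lambda=\epsilon2^nx_n$ on $(s_{n+1},s_n]$, and
$\lambda=0$ beyond $s_1$. By \eqref{eq:vex}, this is a profile. If $\epsilon$
is small, then for $t\in(s_{n+1},s_n]$,
\[
H(t)\ge c\epsilon2^{-n},\qquad I(t)\le C\epsilon^2\sum_{m\le n}x_m\le x_n .
\]
Hence $\cT(\lambda)\le C+C\sum_ns_n^{\alpha-1}2^{nd}<\infty$ for every $d$, and
Theorem \ref{th:suff} applies.

Now let $d\ge k+3$, so that $d/2-\alpha\ge1/2$. Since $r_n\le s_n^n$, we have
$v(r_n)\le Cr_n/s_n\le Cr_n^{1-1/n}$. Thus $r_n^\alpha v(r_n)^{-d/2}\to\infty$,
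and \eqref{eq:classical} fails by \eqref{eq:series}. Cover a rectangle $R$ by
$O(r_n^{-\alpha})$ boxes of duration $r_n$ and spatial side $\sqrt{r_n}$. Let
$U_n$ be the union of the balls of radius $r_n^{-1/(8d)}\sqrt{v(r_n)}$ around
the images of their centers. For large $n$, the volume of $U_n$ is at most
$r_n^{1/4}$. By \eqref{eq:upper} and Chebyshev's inequality, the expected
measure of $\{p\in R:u(p)\notin U_n\}$ is at most $Cr_n^{1/(4d)}$. Both bounds
are summable. So the occupation measure is almost surely carried by the null
set $\limsup U_n$.

(b) Let $\gamma=\alpha/(2(d-\alpha))$, which is less than $1/2$. Take $s_1$
small, $s_{n+1}=s_n^2$ and $A_n=s_n^\gamma$. Then $r_n=s_n^{1+2\gamma}$ and
$r_n^\alpha=A_{n+1}^d$.

Suppose that $\cT(\lambda)<\infty$, and let $y_n=I(r_n)$. By
\eqref{eq:series}, $T(r_n)\to0$. In particular, $y_n\le C2^n$. By
\eqref{eq:CS}, \eqref{eq:vex} and the relation $A_{m+1}=A_m^2$,
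\[
\Lambda(r_n)\le CA_{n+1}+C\sum_{m\ge n}A_{m+1}\sqrt{y_{m+1}}
\le CA_{n+1}\sqrt{1+y_{n+1}} .
\]
Therefore $e^{y_n}(1+y_{n+1})^{-d/2}\to0$. This forces $y_n\to\infty$, and then
$y_{n+1}\ge3y_n$ for large $n$, which contradicts $y_n\le C2^n$. By Theorem
\ref{th:nec}, all points are polar.

Finally, apply Sudakov's inequality to times spaced $s_{n+1}$ apart, and use
\eqref{eq:upper} and \eqref{eq:vex}. This gives
\[
\omega(t)^2\ge cA_{n+1}^2\big(1+t/r_n+\log(t/s_{n+1})\big),\qquad
t\in[s_{n+1},s_n].
\]
For large $n$, the logarithm is at least $c2^n$ when $t\ge2^{-n}r_n$.
Substituting $t=r_nx$, we obtain
\[
\int_{s_{n+1}}^{s_n}\frac{t^{k/2}\,dt}{\omega(t)^d}
\le C2^{-n\alpha}+C\int_0^\infty\frac{x^{\alpha-1}\,dx}{(x+2^n)^{d/2}}
\le C2^{-n/2},
\]
which is summable.
\end{proof}

\section{Proof of Theorem \ref{th:suff}}\label{sec:suff}

Let $T_0>0$ be the smallest time in $R$. After shrinking $R$, we may assume
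that all $p=(t,x)$ and $q=(s,y)$ in $R$ with $t\ge s$ satisfy \eqref{eq:lower},
$t-s+|x-y|^2\le1$ and $\sigma^2(p,q)\le v(T_0)$. Define $\eta$ and $\epsilon>0$
by $\eta=6\epsilon^2=1/(4\alpha)$, and let the $\zeta_m$ be uniform on the ball
$B(0,\epsilon)$. With $\varphi_n=2^{nd}1_{B(0,2^{-n})}$ and a jointly
measurable version of \eqref{eq:tilt}, set
\[
Z_n(p)=\E_\zeta[\cE^\zeta(p)]\,\varphi_n(u(p)-z),\qquad
Z_n=\int_RZ_n(p)\,dp .
\]
The shift of $u(p)$ has length at most $\epsilon H(\infty)$. So
$\E Z_n\ge c>0$, uniformly in $n$.

\begin{lemma}\label{lem:two}
Let $p=(t,x)$ and $q=(s,y)$ be in $R$, with $\delta=t-s>0$. Uniformly in $n$,
\[
\E[Z_n(p)Z_n(q)]\le\frac{C}{(\sigma(p,q)+H(\delta))^d}
\int_0^\delta e^{5\epsilon^2I(r/2)}\,\frac{dr}{2\sqrt{r\delta}} .
\]
\end{lemma}

\begin{proof}
Let $\zeta'$ be an independent copy of $\zeta$. The product
$\cE^\zeta(p)\cE^{\zeta'}(q)$ equals $e^X$ times the density of the sum of the
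two shifts, where $X$ is the inner product of the shifts. The function
$\beta=\lambda\sqrt{v'}$ is nonincreasing, so $\beta(r)^2\le2I(r/2)/r$. By the
Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle_\mu$,
\[
X\le\epsilon^2\int_0^\infty\beta(r+\delta)\beta(r)\,dr
\le\epsilon^2I(\delta)+\epsilon^2\beta(\delta)\int_0^\delta\beta(r)\,dr
\le5\epsilon^2\int_0^\delta I(r/2)\,\frac{dr}{2\sqrt{r\delta}} .
\]
By Jensen's inequality, $e^X$ is at most the integral in the statement.

Let $b_p$ and $b_q$ be the amounts by which the sum of the shifts moves $u(p)$
and $u(q)$, and write $\sigma=\sigma(p,q)$. The covariance of $u_1(q)$ and
$u_1(p)-u_1(q)$ is $(v(t)-v(s)-\sigma^2)/2$. It lies in $[-\sigma^2/2,0]$,
because $0\le v(t)-v(s)\le v(\delta)\le\sigma^2$. So the conditional variance of
$u_1(q)$ given the increment is at least $v(s)-\sigma^2/4\ge3v(T_0)/4$. Hence,
for fixed $\zeta$ and $\zeta'$,
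\begin{multline*}
\E[\varphi_n(u(p)+b_p-z)\,\varphi_n(u(q)+b_q-z)]\\
\le C2^{nd}\,\PP\{|u(p)-u(q)+b_p-b_q|\le2^{1-n}\}.
\end{multline*}
The right-hand side is at most $C\sigma^{-d}$.

We claim that its average over $\zeta,\zeta'$ is also at most $C2^{md}$, where
$m=m(\delta)$. This is obvious if $m>n$. If $m\le n$, then by \eqref{eq:epoch}
the vector $\zeta_m$ shifts only the noise after time $s$. It therefore
contributes $2^{-m}\zeta_m$ to $b_p$ and nothing to $b_q$. Since $\zeta_m$ has a
bounded density, integrating over it proves the claim. As $2^m\le4/H(\delta)$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:suff}]
Consider pairs with $2^{-l-1}<\delta+|x-y|^2\le2^{-l}$, where $l\ge0$. By
\eqref{eq:lower} and \eqref{eq:CS},
\[
(\sigma(p,q)+H(\delta))^{-d}\le Ce^{\epsilon^2I(\delta)}\Lambda(2^{-l})^{-d}.
\]
Since $I(\delta)\le I(r/2)$ for $r\le\delta$, Lemma \ref{lem:two} yields
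\begin{align*}
\E Z_n^2&\le C\sum_{l\ge0}\frac{2^{-lk/2}}{\Lambda(2^{-l})^d}
\int_0^{2^{-l}}\frac{d\delta}{\sqrt\delta}
\int_0^{2^{-l}}e^{\eta I(r/2)}\frac{dr}{\sqrt r}\\
&\le C\sum_{j\ge l\ge0}2^{-(j-l)/2}\,
\frac{2^{-l\alpha}e^{\eta I(2^{-j})}}{\Lambda(2^{-l})^d}
\le C\sum_{j\ge l\ge0}2^{-(j-l)/4}\,T(2^{-j})^\eta\,T(2^{-l})^{1-\eta}.
\end{align*}
The last step uses $\eta\alpha=1/4$, $I\ge0$ and
$\Lambda(2^{-j})\le\Lambda(2^{-l})$. Bounding the product of the two powers by
$T(2^{-j})+T(2^{-l})$ and using \eqref{eq:series}, we get
$\E Z_n^2\le C\cT(\lambda)$. Therefore
\[
\PP\{\operatorname{dist}(z,u(R))\le2^{-n}\}\ge\PP\{Z_n>0\}
\ge\frac{(\E Z_n)^2}{\E Z_n^2}\ge c>0 .
\]
Let $n\to\infty$ and use the compactness of $u(R)$.
\end{proof}

\section{Proof of Theorem \ref{th:nec}}\label{sec:nec}

Choose $z$ and $R=[T_0,T_1]\times[-N,N]^k$ such that $\Omega_0=\{z\in u(R)\}$
has positive probability, and let $\mathrm Q=\PP(\,\cdot\mid\Omega_0)$. Take
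$t_0=\max(1,2T_1)$ and the scales $t_j$ of Section \ref{sec:prelim}. We may
write
\[
u=(u'+u''+u''')/\sqrt3 ,
\]
where $u',u'',u'''$ are independent copies of $u$. Objects built from these
copies carry the corresponding primes. Let $(\cF_t)$ be the completed
filtration of the three noises.

Let $\tau$ be the first time at which $u$ takes the value $z$ on $R$. On
$\Omega_0$, let $\chi$ be the lexicographically least point of $[-N,N]^k$ with
$u(\tau,\chi)=z$. Then $\tau$ is a stopping time, $\Omega_0$ and $\chi$ are
$\cF_\tau$-measurable, and all three are functions of $u$ alone. For $i\ge1$,
define the disjoint sets
\[
B_i=[t_i,2t_i]\times\{w\in\R^k:0<|w|\le\sqrt{t_i}\}.
\]
On $\Omega_0$, each set $(\tau,\chi)+B_i$ lies in
$R_1=[T_0,t_0]\times[-N-\sqrt{t_0},N+\sqrt{t_0}]^k$.

The sequence $V_i=4^{-i}/t_i$ is nondecreasing, and $v'(t_i)\le V_i$. Let
$J(i)=\lfloor\log_4V_i\rfloor$. We measure the roughness of $u(\tau)$ near
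$\chi$ by
\begin{align*}
X_j&=2^j\sup_{\rho,\rho'\in[t_{j+1},2t_j]}
|S_\rho u(\tau)(\chi)-S_{\rho'}u(\tau)(\chi)|, && j\ge0,\\
\Gamma(b)&=\frac{|S_hu(\tau)(\chi+w)-S_hu(\tau)(\chi)|}{|w|\sqrt{V_i}},
&& b=(h,w)\in B_i .
\end{align*}
We have $\EQ\Gamma(b)^2<\infty$, since $S_hu$ is a continuous Gaussian field.
At a deterministic point, these quantities would be of order at most one. At
the first hit they may be large. We first show that large values can be
detected from every nearby later point.

\subsection{Maximal functions}

For a continuous function $g$ on $\R^k$, let
\[
\cM g(y)=\sup_{r>0}\Big(\frac1{|B(y,r)|}\int_{B(y,r)}|g|^{k+1}\Big)^{1/(k+1)} .
\]
For smooth $g$, we have
\begin{align}
|S_\rho g(x)|+\sqrt\rho\,|\nabla S_\rho g(x)|&\le C\cM g(y)
\qquad\text{if }|x-y|^2\le8\rho,\label{eq:heat}\\
|g(x)-g(y)|&\le C|x-y|\,\cM(\nabla g)(y).\label{eq:morrey}
\end{align}
The first bound follows by splitting the heat kernel over dyadic annuli around
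$y$. The second is Morrey's inequality with exponent $k+1$
\cite[Section 4.5.3]{EG92}.

Fix $n\ge1$ and $q=(s,y)$. For $l\ge0$ and $\theta\in\R$, let
\[
W_l=(s-t_l,\,s-t_{l+1}],\qquad g_l=G_{W_l\cap(-\infty,\theta]}(s,\cdot).
\]
For $J(1)\le L\le J(n+1)$, let $\mathcal G_L=\{0\le l\le n:J(l+1)=L\}$. These
sets are disjoint intervals of integers, possibly empty. Define
\begin{align*}
\Theta_l(q,\theta)&=2^l\big(\cM g_l(y)+t_{l+1}\cM(\Delta g_l)(y)\big),\\
\Xi_L(q,\theta)&=2^{-L}\,\cM\Big(\sum_{l\in\mathcal G_L}\nabla g_l\Big)(y).
\end{align*}
Let $\overline\Theta_l(q)$ and $\overline\Xi_L(q)$ be their suprema over
$\theta$. By lower semicontinuity, it suffices to take rational $\theta$. In
particular, these suprema are jointly measurable in $q$ and the noise.

\begin{lemma}\label{lem:max}
There is $c_0=c_0(k,d)>0$ such that, for all deterministic $q$ and all $l,L,n$,
\[
\E\exp\big(2c_0\overline\Theta_l(q)^2\big)\le e,\qquad
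\E\exp\big(2c_0\overline\Xi_L(q)^2\big)\le e .
\]
\end{lemma}

\begin{proof}
Let $g$ be a continuous, stationary, centered Gaussian field on $\R^k$, and let
$\cM_r$ denote $\cM$ with radii restricted to $(0,r]$. The Hardy--Littlewood
inequality in $L^2$, applied to $|g|^{k+1}1_{B(0,2r)}$, gives
\[
\int_{B(0,r)}(\cM_rg)^{2k+2}\le C\int_{B(0,2r)}|g|^{2k+2}.
\]
As in Calder\'on's transference argument \cite{Cal68}, take expectations and
let $r\to\infty$. Since Gaussian moments are comparable, we obtain
$\|\cM g(y)\|_{L^{2k+2}(\PP)}\le C\|g(y)\|_{L^2(\PP)}$.

As a process in $\theta$, each maximal function in the definitions of
$\Theta_l$ and $\Xi_L$ is a seminorm of a process with independent centered
increments. It is therefore a submartingale. By Doob's inequality, the
$L^2$-norm of its supremum is at most $C$ times the $L^2$-norm of the
corresponding field at $y$, taken for $\theta=s$. For $\theta=s$, we have
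$\E|g_l(y)|^2\le d\,4^{-l}$ and
\[
\E|\Delta g_l(y)|^2\le d\int|\xi|^2e^{-t_{l+1}|\xi|^2}\mu(d\xi)
\le Ct_{l+1}^{-2}\,v(t_{l+1}).
\]
If $l_*=\max\mathcal G_L$, we also have
\[
\E\Big|\sum_{l\in\mathcal G_L}\nabla g_l(y)\Big|^2\le d\,v'(t_{l_*+1})
\le d\,4^{L+1}.
\]
So $\overline\Theta_l(q)$ and $\overline\Xi_L(q)$ have second moments at most
$C(k,d)$. By duality in $L^{k+1}$, each is the supremum of a countable centered
Gaussian family. Borell's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $1\le i\le n$, $b=(h,w)\in B_i$ and $q=(\tau,\chi)+b$. Write
$\Theta_l=\Theta_l(q,\tau)$ and $\Xi_L=\Xi_L(q,\tau)$. There is $C_1=C_1(k,d)$
such that, on $\Omega_0$:
\begin{enumerate}
\item[(a)] $X_j^2\le C_1\sum_{l<i}2^{-|l-j|}\Theta_l^2$ for $0\le j\le i-2$;
\item[(b)] $\Gamma(b)^2\le C_1\sum_{L\le J(i)}2^{-|L-J(i)|}\Xi_L^2$;
\item[(c)] for $1\le j<i$ and $\tilde b\in B_j$,
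\[
\Gamma(\tilde b)^2\le C_1\sum_{l<i}2^{-|l-j|}\Theta_l^2
+C_1\sum_{L\le J(i)}2^{-|L-J(j)|}\Xi_L^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, it is enough to prove these bounds without
the squares. Write $q=(s,y)$ and take $\theta=\tau$. Since
$s-t_0\le0<\tau\le s-t_i$, we have $g_l=0$ for $l\ge i$ and
$\sum_{l<i}g_l=S_hu(\tau)$.

(a) Here $h\le t_{j+1}/2$. So for $\rho\in[t_{j+1},2t_j]$, we have
$S_\rho u(\tau)=\sum_{l<i}S_{\rho-h}g_l$ and $|\chi-y|^2\le\rho-h$. By
\eqref{eq:heat}, an index $l\ge j$ contributes at most $C2^{j-l}\Theta_l$ to
$X_j$. For $l<j$, we use
$\partial_\rho S_{\rho-h}g_l=\frac12S_{\rho-h}\Delta g_l$ and
$t_j\le4^{l+1-j}t_{l+1}$. The contribution is then at most
$C2^jt_j\cM(\Delta g_l)(y)\le C2^{l-j}\Theta_l$.

(b) Apply \eqref{eq:morrey} to each $\sum_{l\in\mathcal G_L}g_l$ with
$L\le J(i)$, and use $\sqrt{V_i}\ge2^{J(i)}$.

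(c) Let $\tilde b=(\tilde h,\tilde w)$ and $\rho=\tilde h-h\ge t_j/2$. By the
mean value inequality,
\[
\Gamma(\tilde b)\le V_j^{-1/2}\sup_{|x-\chi|\le\sqrt{t_j}}
\Big|\nabla S_\rho\sum_{l<i}g_l(x)\Big| .
\]
All these $x$ satisfy $|x-y|^2\le8\rho$. For a group $\mathcal G_L$ with
$L\le J(j)$, commute $\nabla$ with $S_\rho$. By \eqref{eq:heat}, the group
contributes at most $C2^{L-J(j)}\Xi_L$. Every remaining index $l$ has
$V_{l+1}>V_j$, and hence $l\ge j$. By the gradient bound in \eqref{eq:heat}, it
contributes at most $C(V_jt_j)^{-1/2}2^{-l}\Theta_l=C2^{j-l}\Theta_l$.
\end{proof}

\begin{lemma}\label{lem:apriori}
$\sum_{j\ge0}2^{-j}(\EQ X_j^2)^{1/2}<\infty$.
\end{lemma}

\begin{proof}
Let $c=2c_0/(3C_1)$. Apply Lemma \ref{lem:dom}(a) with $i=n=j+2$, and integrate
over $b\in B_{j+2}$. This gives
\[
|B_{j+2}|\,1_{\Omega_0}\,e^{cX_j^2}\le\int_{R_1}
\exp\Big(\frac{2c_0}{3}\sum_{l\le j+1}2^{-|l-j|}\overline\Theta_l(q)^2\Big)dq .
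\]
Since $\sum_l2^{-|l-j|}\le3$, H\"older's inequality and Lemma \ref{lem:max}
bound the mean of the right-hand side by $e|R_1|$. By Jensen's inequality,
$\EQ X_j^2\le C\log(t_0/t_{j+2})$. Now use \eqref{eq:scales}.
\end{proof}

\subsection{The profile and the weights}

Set $c_1=c_0/(18C_1)$, and let
\[
\mathcal A=\{j\ge0:\ c_1\EQ X_j^2>1\},\qquad
\kappa_j=(\EQ X_j^2)^{1/2}\,1_{\mathcal A}(j).
\]
Choose $\epsilon>0$ with $c_1/(2\epsilon^2)=1+3d/2$, and define
\[
\lambda(r)=\epsilon\max\{2^j\kappa_j:\ r\le t_{j+2}\},
\]
where $\max\emptyset=0$. By Lemma \ref{lem:apriori}, $\lambda$ is a profile.
Since $v(t_j)=4^{-j}$,
\begin{equation}\label{eq:profile}
H(t_i)\ge\frac{3\epsilon}{64}\sum_{j\ge i}2^{-j}\kappa_j,\qquad
I(t_{i+1})\le\epsilon^2\sum_{j\le i-2}\kappa_j^2 .
\end{equation}

Next, let $\mathcal B$ be the set of integers $K$ for which there are $i\ge1$
and $b\in B_i$ with $J(i)=K$ and $c_1\EQ\Gamma(b)^2>1$. For each
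$K\in\mathcal B$, fix one such pair $(i_K,b_K)$. The map $K\mapsto i_K$ is
strictly increasing. Hence the numbers
\[
\phi_l=\frac16\sum_{j\in\mathcal A}2^{-|l-j|}
+\frac16\sum_{K\in\mathcal B}2^{-|l-i_K|},\qquad
\psi_L=\frac16\sum_{K\in\mathcal B}2^{-|L-K|}
\]
lie in $[0,1]$. All these objects are deterministic and do not depend on $n$.

For $0\le l\le n$ and $J(1)\le L\le J(n+1)$, define
\[
\ell_l(q)=\frac{\exp(c_0\phi_l\overline\Theta{}'_l(q)^2)}
{\E\exp(c_0\phi_l\overline\Theta{}'_l(q)^2)},\qquad
\tilde\ell_L(q)=\frac{\exp(c_0\psi_L\overline\Xi{}''_L(q)^2)}
{\E\exp(c_0\psi_L\overline\Xi{}''_L(q)^2)} .
\]
The first family is built from $u'$ and the second from $u''$. For
deterministic $q$, all these weights are independent, because the windows
within each family are disjoint. Each weight is an even function of the noise,
has mean $1$, and has second moment at most $e$. By Lemma \ref{lem:max} and
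Jensen's inequality, the denominators are at most $e^{\phi_l}$ and
$e^{\psi_L}$.

Let $1\le i\le n$, $b\in B_i$ and $q=(\tau,\chi)+b$. By the last bounds,
\begin{equation}\label{eq:old}
\prod_{l<i}\ell_l(q)\prod_{L\le J(i)}\tilde\ell_L(q)\ge e^{\Phi(b)},
\end{equation}
where $\Phi(b)$ is the $\cF_\tau$-measurable variable
\[
\Phi(b)=\sum_{l<i}\phi_l\big(c_0\Theta'_l(q,\tau)^2-1\big)
+\sum_{L\le J(i)}\psi_L\big(c_0\Xi''_L(q,\tau)^2-1\big).
\]

\begin{lemma}\label{lem:gain}
For $1\le i\le n$ and $b\in B_i$,
\[
\EQ\Phi(b)\ge\frac{c_1}2\sum_{j\le i-2}\kappa_j^2+c_1\EQ\Gamma(b)^2-3 .
\]
\end{lemma}

\begin{proof}
The field $u'-u/\sqrt3$ is symmetric and independent of $u$. Given $u$, both
$q$ and $\tau$ are fixed, and $\Theta'_l(q,\tau)$ is a seminorm of $u'$. By
convexity, $\EQ\Theta'_l(q,\tau)^2\ge\frac13\EQ\Theta_l^2$, with the notation of
Lemma \ref{lem:dom}. In the same way,
$\EQ\Xi''_L(q,\tau)^2\ge\frac13\EQ\Xi_L^2$. Expanding $\phi_l$ and $\psi_L$, we
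get
\[
\EQ\Phi(b)\ge\sum_{j\in\mathcal A}f(j)
+\sum_{K\in\mathcal B}\big(f(i_K)+\tilde f(K)\big),
\]
where
\begin{align*}
f(j)&=\frac16\sum_{l<i}2^{-|l-j|}\Big(\frac{c_0}3\EQ\Theta_l^2-1\Big),\\
\tilde f(K)&=\frac16\sum_{L\le J(i)}2^{-|L-K|}\Big(\frac{c_0}3\EQ\Xi_L^2-1\Big).
\end{align*}
There are four kinds of terms.

If $j\in\mathcal A$ and $j\le i-2$, then Lemma \ref{lem:dom}(a) gives
$f(j)\ge c_1\kappa_j^2-\frac12\ge c_1\kappa_j^2/2$.

If $K\in\mathcal B$ and $K<J(i)$, then $i_K<i$, and Lemma \ref{lem:dom}(c) gives
$f(i_K)+\tilde f(K)\ge c_1\EQ\Gamma(b_K)^2-1\ge0$.

If $K=J(i)$ belongs to $\mathcal B$, then Lemma \ref{lem:dom}(b) gives
$f(i_K)+\tilde f(K)\ge c_1\EQ\Gamma(b)^2-1$. Otherwise this term is absent, and
$0\ge c_1\EQ\Gamma(b)^2-1$ by the definition of $\mathcal B$.

The remaining terms have $j\ge i-1$, or $K>J(i)$ and hence $i_K>i$. Their sum
is at least
\[
-\frac16\Big(\sum_{j\ge i-1}\sum_{l<i}2^{l-j}+\sum_{j>i}\sum_{l<i}2^{l-j}
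+\sum_{K>J(i)}\sum_{L\le J(i)}2^{L-K}\Big)\ge-\frac76 . \qedhere
\]
\end{proof}

\subsection{A weighted occupation density}

Let the $\zeta_m$ now be standard Gaussian vectors. Form $\cE^\zeta(q)$ as in
\eqref{eq:tilt}, from the profile $\lambda$ and the noise of $u'''$. Here $a$ is
a step function with finitely many steps. So the stochastic integral in
\eqref{eq:tilt} is a finite linear combination of variables $G'''_W(q)$, and it
is defined for all $q$ at once. Let $\gamma_\varsigma$ be the centered Gaussian
density on $\R^d$ with covariance $\varsigma\,\mathrm{Id}$, and set
\[
Y_n(q)=\prod_l\ell_l(q)\,\prod_L\tilde\ell_L(q)\;\E_\zeta[\cE^\zeta(q)]\;
\gamma_{4^{-n}}(u(q)-z).
\]
For deterministic $q=(s,y)\in R_1$, condition on $u'$, $u''$ and $\zeta$. Under
the density $\cE^\zeta(q)$, the vector $u(q)$ is then Gaussian with covariance
$(v(s)/3)\,\mathrm{Id}$. Since the product of the weights has mean $1$,
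\begin{equation}\label{eq:mean}
\E Y_n(q)\le(2\pi v(T_0)/3)^{-d/2}.
\end{equation}

\begin{lemma}\label{lem:cond}
Let $i\ge1$, $b=(h,w)\in B_i$, $n\ge\max(i,m(h))$ and $q=(\tau,\chi)+b$. Put
$M=S_hu(\tau)(\chi+w)-u(\tau,\chi)$. There are $c$ and $C_2$, depending only on
$d$, such that on $\Omega_0$,
\[
\E[Y_n(q)\mid\cF_\tau]\ge\frac{c}{\Lambda(h)^d}
\exp\Big(\Phi(b)-\frac d2I(h)-C_2\frac{|M|^2}{\Lambda(h)^2}\Big).
\]
\end{lemma}

\begin{proof}
The noises are white in time and stationary in space. So, given $\cF_\tau$, the
three noises after time $\tau$, recentered at $(\tau,\chi)$, have their
original joint law.

Write $q=(s,y)$. Bound the weights with $l<i$ or $L\le J(i)$ from below by
\eqref{eq:old}. The other weights depend only on the noise during
$(s-t_i,s]\subset(\tau,s]$. Split $\cE^\zeta(q)=\cE^\zeta_-\cE^\zeta_+$
according to the noise before and after $\tau$. Given $\cF_\tau$ and $\zeta$,
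the product of $\cE_+^\zeta$ and the other weights is a probability density.
Under the resulting measure,
\[
u(q)-z=M+\frac1{\sqrt3}\Big(U+U_0+\int_0^ha\,dv\Big),
\qquad U=G'_{(\tau,s]}(q)+G''_{(\tau,s]}(q).
\]
Here $U_0$ has density $\gamma_{v(h)}$, the vectors $U$ and $U_0$ are
independent, and their laws do not depend on $\zeta$.

The vector $U$ is a sum of independent symmetric terms: one for each weight
that was kept, and an unweighted remainder. By the Cauchy--Schwarz inequality,
a weight with second moment at most $e$ increases the second moment of a
centered Gaussian vector by at most a universal factor. So $U$ has second
moment at most $Cv(h)$.

Let $m=m(h)$. By \eqref{eq:epoch}, the vector $\zeta_m$ does not appear in
$\cE_-^\zeta$, and it contributes $2^{-m}\zeta_m$ to $\int_0^ha\,dv$.
Integrating out $U_0$ and $\zeta_m$, we find
\[
\E[Y_n(q)\mid\cF_\tau]\ge e^{\Phi(b)}\,
\widetilde\E\big[\cE_-^\zeta\,\gamma_\varsigma(M+U_1)\big],\qquad
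\varsigma=4^{-n}+\frac{v(h)+4^{-m}}3 .
\]
Here $\widetilde\E$ integrates over $U$ and the other components of $\zeta$, and
\[
U_1=\frac1{\sqrt3}\Big(U+\int_0^ha\,dv-2^{-m}\zeta_m\Big).
\]
We have $\widetilde\E|U_1|^2\le C\Lambda(h)^2$. Moreover,
$\varsigma\asymp\Lambda(h)^2$, by \eqref{eq:epoch} and because
$4^{-n}\le v(h)$. Finally, $\log\cE_-^\zeta$ is a linear function of $\zeta$
minus $\frac12\int_h^s|a|^2dv$, so
$\widetilde\E\log\cE_-^\zeta\ge-\frac d2I(h)$. Jensen's inequality for
$\widetilde\E$ now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Keep the notation of Lemma \ref{lem:cond}. Since
$S_\rho u(\tau)(\chi)\to u(\tau,\chi)$ as $\rho\to0$, telescoping gives
\[
|M|\le\sum_{j\ge i}2^{-j}X_j+|w|\sqrt{V_i}\,\Gamma(b).
\]
We have $(\EQ X_j^2)^{1/2}\le c_1^{-1/2}+\kappa_j$. So by \eqref{eq:profile},
the series has $L^2(\mathrm Q)$-norm at most $C\Lambda(h)$. Fix
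$\vartheta\in(0,1]$ with $2C_2\vartheta^2\le c_1$, and suppose that
$|w|\le\vartheta\sqrt{t_i}$. Then
$|w|\sqrt{V_i}\le\vartheta2^{-i}\le\vartheta\Lambda(h)$, and hence
\[
C_2\,\frac{\EQ|M|^2}{\Lambda(h)^2}\le C+c_1\EQ\Gamma(b)^2 .
\]
Combine Lemmas \ref{lem:cond} and \ref{lem:gain}, using Jensen's inequality
under $\mathrm Q$. The terms containing $\Gamma(b)$ cancel, and we obtain
\[
\EQ Y_n((\tau,\chi)+b)\ge\frac c{\Lambda(h)^d}
\exp\Big(\frac{c_1}2\sum_{j\le i-2}\kappa_j^2-\frac d2I(h)\Big).
\]
Now $I(h)\le I(t_{i+1})$. Since $v(h)\le8v(t_{i+1})$, \eqref{eq:CS} gives
$\Lambda(h)\le Ce^{I(t_{i+1})}\Lambda(t_{i+1})$. By \eqref{eq:profile} and the
choice of $\epsilon$, it follows that
\begin{equation}\label{eq:final}
\EQ Y_n((\tau,\chi)+b)\ge c\,\frac{e^{I(t_{i+1})}}{\Lambda(t_{i+1})^d},
\end{equation}
where $c$ does not depend on $i$, $b$ or $n$.

Fix $i_*\ge1$ and take $n\ge\max(i_*,m(t_{i_*}))$. For each $1\le i\le i_*$,
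\eqref{eq:final} then holds on a subset of $B_i$ of volume $ct_i^\alpha$. The
sets $(\tau,\chi)+B_i$ are disjoint and lie in $R_1$. By Fubini's theorem and
\eqref{eq:mean},
\[
c\,\PP(\Omega_0)\sum_{i=1}^{i_*}t_i^\alpha\,
\frac{e^{I(t_{i+1})}}{\Lambda(t_{i+1})^d}
\le\E\int_{R_1}Y_n(q)\,dq\le C .
\]
Let $i_*\to\infty$. Since $e^I\Lambda^{-d}$ is nonincreasing, the $i$th term of
the series dominates the part of the integral \eqref{eq:test} over
$[t_{i+1},t_i]$. The integrand is bounded on compact subsets of $(0,1]$.
Therefore $\cT(\lambda)<\infty$.
\end{proof}

\appendix
\section{Proof of \eqref{eq:lower}}

By \eqref{eq:upper} and the triangle inequality,
$\sigma((s,x),(s,y))\le C\sigma(p,q)$. Also $v(\delta)\le\sigma^2(p,q)$, and $v$
is subadditive. In view of \eqref{eq:sigma}, it therefore suffices to show that,
for small $w$,
\[
v(|w|^2)\le C\Psi(w),\qquad\text{where }
\Psi(w)=\int\frac{1-\cos(w\cdot\xi)}{1+|\xi|^2}\,\mu(d\xi).
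\]
The function $\Psi$ is radial, and $\mu$ is not concentrated at $0$. So Fatou's
lemma gives $\Psi(w)\ge c|w|^2$ for small $w$. It is thus enough to prove that
\begin{equation}\label{eq:app}
v(|w|^2)\le C\Psi(w)+C|w|^2 .
\end{equation}

Let $k\ge2$. The average of $1-\cos(w\cdot\xi)$ over the sphere $|\xi|=r$ is at
least $c\min(1,r^2|w|^2)$. Hence
$\int_{|\xi|>1}\min(|w|^2,|\xi|^{-2})\,\mu(d\xi)\le C\Psi(w)$, and
\eqref{eq:app} follows.

Let $k=1$ and $w>0$. Since the covariance is nonnegative,
$\|f\|_\mu\le\|g\|_\mu$ whenever $0\le f\le g$ and $g$ is bounded and decays
exponentially. Indeed, this is clear for the Schwartz functions $S_rf$ and
$S_rg$, and we let $r\to0$ by monotone convergence. Take
$f(x)=e^{-x/w}1_{\{x>0\}}$ and $g=\sum_{j\ge0}e^{-j}1_{(jw,(j+1)w]}$. Then
\[
c\,v(w^2)\le\int\frac{w^2\,\mu(d\xi)}{1+w^2\xi^2}=\|f\|_\mu^2
\le C\|1_{(0,w]}\|_\mu^2=2C\int\frac{1-\cos(w\xi)}{\xi^2}\,\mu(d\xi).
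\]
Splitting the last integral at $|\xi|=1$ gives \eqref{eq:app}. \qed

\end{document}
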